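\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\GZ}{G_{\ZZ}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\begin{center}
{\large\bf Minima of theta functions and Eisenstein series\\[1mm] on the exceptional cone}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve Rankin's minimum problem for positive Hermitian $3\times3$ matrices over the octonions, whose modular group is an arithmetic subgroup of ${\rm E}_{6(-26)}$. For every value of its parameter, the associated theta function has exactly one global minimum on the $26$-dimensional moduli space, located at the integral point of Elkies and Gross. The same point is the unique global minimum or maximum of the degenerate Eisenstein series at every real argument where that series is finite and non-constant. The proof carries the linear programming bound for the Leech lattice over to the exceptional cone by means of Kim's modular form of weight four. We also show that the generic theta function in this family belongs to no lattice or periodic configuration in any dimension.
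\end{abstract}

\tableofcontents

\section{Introduction}

The question of which lattice of covolume one has the smallest Epstein zeta function goes back to Rankin~\cite{Rankin}. In the plane the answer is the hexagonal lattice~\cite{Rankin,Cassels,Ennola,Diananda}, and Montgomery~\cite{Montgomery} proved the stronger statement that this lattice minimizes the theta function for every value of its parameter. Sarnak and Str\"ombergsson~\cite{SS} conjectured the same for ${\rm D}_4$, ${\rm E}_8$ and the Leech lattice, and proved local minimality. The last two cases were settled by Cohn, Kumar, Miller, Radchenko and Viazovska~\cite{CKMRV}; for dimension four see the recent preprint~\cite{LW}.

The Epstein zeta function is a degenerate Eisenstein series for ${\rm SL}(n,\ZZ)$, so the question makes sense for other arithmetic groups. In this form it also arises in string theory, where such series are coefficients in low energy effective actions. Bossard and Loty~\cite{BL} studied it for ${\rm SL}(n,\ZZ)$ and ${\rm SO}(n,n,\ZZ)$ and gave criteria for symmetric points to be local minima. We know of no exceptional group for which the global minimum has been determined.

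Here we determine it for the exceptional member of the family that contains Rankin's problem. Positive quadratic forms are replaced by positive Hermitian $3\times3$ matrices $Y$ over the octonions. Those of determinant one form the symmetric space $\cH={\rm E}_{6(-26)}/{\rm F}_4$, and the octonionic integers define a modular group $\GZ$ acting on $\cH$. The place of the lattice vectors is taken by the set $\cR$ of positive integral matrices of rank one. The theta function and the Eisenstein series are
\begin{align}
\Theta(Y,t)&=1+240\sum_{T\in\cR}\sigma_3\big(c(T)\big)\,e^{-2\pi t\,(T,Y)},\label{introtheta}\\
\cE(Y,s)&=\sum_{T\in\cR,\ c(T)=1}(T,Y)^{-s},\label{introeis}
\end{align}
where $(T,Y)$ is the trace form, $c(T)$ is the largest integer dividing $T$, and $\sigma_3(n)=\sum_{d|n}d^3$. Elkies and Gross~\cite{EG} found an integral point $E\in\cH$ at which (\ref{introtheta}) equals the theta function of the Leech lattice. Our main result, Theorem~\ref{main}, is that
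\begin{align}\label{intromain}
\Theta(Y,t)\ \geq\ \Theta(E,t)\qquad\text{for all $Y\in\cH$ and $t>0$,}
\end{align}
and that equality for a single $t$ forces $Y\in\GZ E$. We deduce that, modulo $\GZ$, the point $E$ is the unique global minimum of $\cE(\,\cdot\,,s)$ for $s<0$ and for $s>4$ (after subtracting the pole at $s=12$). For $0<s<4$ it is the unique global maximum.

Over the real numbers, the complex numbers and the quaternions, a Hermitian form is a quadratic form on a lattice, and its theta function is an ordinary one. This fails for ternary forms over the octonions, because there is no module of column vectors on which the group acts. In fact we prove that for almost all $Y$ the function $\Theta(Y,\,\cdot\,)$ is not the theta function of any periodic configuration. Thus (\ref{intromain}) is not obtained by restricting the lattice theorem of~\cite{CKMRV} to a subfamily of lattices. What does survive is the Poisson summation formula for radial functions on $\RR^{24}$, and this turns out to be enough.

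Our argument is short and rests on three substantial published results: Kim's singular modular form~\cite{Kim}, the classification of integral points in~\cite{EG,Gross}, and the auxiliary functions of~\cite{CKMRV}. Bounding a sum by means of an auxiliary function is the method of Cohn and Elkies~\cite{CE} and Cohn and Kumar~\cite{CK}. That this method needs only a summation formula with positive coefficients, and no underlying point set, has been exploited before, for modular forms of one variable in~\cite{CT} and for conformal field theories in~\cite{HMR}. Weighted versions of (\ref{introtheta}) at the integral points are studied in~\cite{Shan}. What we add is the application to the whole family $\cH$, the determination of the equality case, and the proof that this family has no Euclidean model.

The method is tied to the number $24$. It does not decide the corresponding problem for $2\times2$ octonionic matrices, where the relevant dimension is $16$, nor for the split exceptional groups.

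Section~\ref{sec:cone} introduces the exceptional cone, its modular group and its theta function. In section~\ref{sec:sum} we derive the summation formula, and in section~\ref{sec:theta} we use it to prove (\ref{intromain}). Section~\ref{sec:eis} treats the Eisenstein series. Appendix~\ref{app:radial} contains a lemma on radial distributions, and appendix~\ref{app:nolattice} rules out periodic configurations.

\section{Octavians and the exceptional cone}
\label{sec:cone}

We first fix notation and state the arithmetic results that we need. For the standard facts on Jordan algebras and their groups we refer to~\cite{FK,SV}.

\subsection{Hermitian matrices over the octonions}

Let $\OO$ be the division algebra of octonions, with imaginary units $e_1,\ldots,e_7$, norm $|x|^2=x\bar x$ and bilinear form $\langle x,y\rangle=x\bar y+y\bar x$. The exceptional Jordan algebra $J$ consists of the matrices
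\begin{align}
X=\begin{pmatrix} a&z&\bar y\\ \bar z&b&x\\ y&\bar x&c\end{pmatrix},
\qquad a,b,c\in\RR,\quad x,y,z\in\OO,
\end{align}
with the product $X\circ X'=\frac12(XX'+X'X)$ and the unit matrix $I$. It has dimension $27$ and carries a scalar product and a cubic form,
\begin{align}
(X,X')&=\tr(X\circ X')=aa'+bb'+cc'+\langle x,x'\rangle+\langle y,y'\rangle+\langle z,z'\rangle,\label{traceform}\\
\det X&=abc+2\,{\rm Re}\,(xyz)-a|x|^2-b|y|^2-c|z|^2 .
\end{align}
By the spectral theorem every $X\in J$ can be written as
\begin{align}\label{spectral}
X=\lambda_1P_1+\lambda_2P_2+\lambda_3P_3,
\end{align}
where the $\lambda_i$ are real, $P_i\circ P_j=\delta_{ij}P_i$, $\tr P_i=1$ and $P_1+P_2+P_3=I$. The eigenvalues $\lambda_i$ are the roots of $\det(\lambda I-X)$.

The \emph{exceptional cone} $\Omega$ is the set of matrices with three positive eigenvalues. It is self-dual, so that $(X,X')\geq0$ for $X,X'$ in its closure. For $X\in\Omega$ we write $X^{-1}=\sum\lambda_i^{-1}P_i$. A matrix is \emph{positive of rank one} if its eigenvalues are $\lambda,0,0$ with $\lambda>0$.

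The linear maps of $J$ that preserve $\det$ form the group $G={\rm E}_{6(-26)}$. This group is closed under taking adjoints with respect to (\ref{traceform}), and it preserves both $\Omega$ and the set of positive matrices of rank one. It acts transitively on
\begin{align}
\cH=\{Y\in\Omega:\det Y=1\},
\end{align}
and the stabilizer of $I$ is the compact group ${\rm F}_4$.

\subsection{Integral matrices and the modular group}

The \emph{octavians} are Coxeter's maximal order in $\OO$~\cite{Coxeter}. With the form $\langle\,\cdot\,,\,\cdot\,\rangle$ they are a copy of the self-dual lattice ${\rm E}_8$. Let $J_\ZZ\subset J$ consist of the matrices with $a,b,c\in\ZZ$ and with octavians $x,y,z$. By (\ref{traceform}) it is a self-dual lattice. The modular group $\GZ$ is the stabilizer of $J_\ZZ$ in $G$. By self-duality it too is closed under taking adjoints.

We denote by $\cR$ the set of positive matrices of rank one in $J_\ZZ$. For $T\in\cR$ let $c(T)$ be the largest integer $m$ with $T/m\in J_\ZZ$, and put
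\begin{align}
r(T)=240\,\sigma_3\big(c(T)\big)>0 .
\end{align}
If $X\in\Omega$ has smallest eigenvalue $\eta$, then $X-\eta I$ lies in the closure of $\Omega$. Hence
\begin{align}
(T,X)\ \geq\ \eta\,(T,I)=\eta\,(T,T)^{1/2}\qquad (T\in\cR).
\end{align}
Since $r(T)\leq240\,c(T)^4\leq240\,(T,T)^2$, counting the points of $J_\ZZ$ in a ball gives
\begin{align}\label{growth}
\sum_{T\in\cR,\ (T,X)\leq R}r(T)=O(R^{31})\qquad(R\to\infty).
\end{align}
The next observation will be used to identify the minimizers.

\begin{lemma}\label{integral}
Let $Y\in\Omega$. If $(T,Y)$ is an integer for every $T\in\cR$ with $(T,Y)>2$, then $Y\in J_\ZZ$.
\end{lemma}

\begin{proof}
Let $T\in\cR$. All positive integer multiples of $T$ lie in $\cR$, and $(T,Y)>0$. For large $m$ both $(mT,Y)$ and $((m+1)T,Y)$ are therefore integers, and so is their difference $(T,Y)$.

The set $\cR$ contains the three diagonal matrix units. For each octavian $z$ it also contains
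\begin{align}
\begin{pmatrix}1&z&0\\ \bar z&|z|^2&0\\0&0&0\end{pmatrix},
\end{align}
whose eigenvalues are $1+|z|^2,0,0$, and the analogous matrices for the other two off-diagonal positions. Thus $\cR$ generates $J_\ZZ$ as an abelian group. It follows that $Y$ lies in the dual lattice of $J_\ZZ$, which is $J_\ZZ$.
\end{proof}

\subsection{The theta function}

For $X\in\Omega$ and $t>0$ we define
\begin{align}\label{theta}
\Theta(X,t)=1+\sum_{T\in\cR}r(T)\,e^{-2\pi t\,(T,X)} .
\end{align}
By (\ref{growth}) the series converges, and $\Theta(X,t)-1$ decays exponentially as $t\to\infty$. The adjoint of an element $g\in\GZ$ permutes $\cR$ and preserves $c(T)$. Consequently $\Theta(gX,t)=\Theta(X,t)$.

The weights $r(T)$ are explained by the following result of Kim~\cite{Kim}; another proof is given in~\cite{Krieg}.

\begin{thm}[Kim]\label{kim}
The holomorphic function
\begin{align}
F(W)=1+\sum_{T\in\cR}r(T)\,e^{2\pi i\,(T,W)}
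\end{align}
on the tube domain $J+i\,\Omega$ is a modular form of weight four and level one. In particular, $F(-W^{-1})=(\det W)^4F(W)$.
\end{thm}

Setting $W=itX$ we obtain the inversion formula
\begin{align}\label{inversion}
\Theta(X,t)=t^{-12}(\det X)^{-4}\,\Theta(X^{-1},1/t)\qquad(X\in\Omega,\ t>0).
\end{align}
This is the only consequence of Theorem~\ref{kim} that we use.

Next we describe the integral points of $\cH$. The octavian
$\alpha=\frac12(-1+e_1+\cdots+e_7)$ satisfies $\alpha^2+\alpha+2=0$, and the matrix
\begin{align}
E=\begin{pmatrix}2&\alpha&\bar\alpha\\ \bar\alpha&2&\alpha\\ \alpha&\bar\alpha&2\end{pmatrix}
\end{align}
lies in $\cH\cap J_\ZZ$. We write $q=e^{-2\pi t}$ and $\Delta=q\prod_{n\geq1}(1-q^n)^{24}$. The theta function of the Leech lattice $\Lambda$ is
\begin{align}
\theta_\Lambda(t)=\sum_{v\in\Lambda}e^{-\pi t|v|^2}=1+196560\,q^2+\cdots .
\end{align}
The following is proved in~\cite{EG}. For the first assertion see also~\cite[Proposition~5.3]{Gross}; both are summarized in~\cite[section~1]{Shan}.

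\begin{thm}[Elkies and Gross]\label{eg}
The set $\cH\cap J_\ZZ$ consists of exactly two $\GZ$-orbits, those of $I$ and $E$. Their theta functions are
\begin{align}\label{twothetas}
\Theta(E,t)=\theta_\Lambda(t),\qquad \Theta(I,t)=\theta_\Lambda(t)+720\,\Delta .
\end{align}
\end{thm}

\section{A summation formula in dimension 24}
\label{sec:sum}

The exponent in (\ref{inversion}) is that of a lattice of rank $24$. We now turn this into an identity for arbitrary radial test functions on $\RR^{24}$. The Fourier transform is normalized by
\begin{align}
\widehat f(w)=\int_{\RR^{24}}f(v)\,e^{-2\pi i\,v\cdot w}\,dv,
\end{align}
and for a radial function we write $f(\rho)$ for its value on the sphere $|v|=\rho$. To $Y\in\cH$ and $T\in\cR$ we assign the radius
\begin{align}
\rho_Y(T)=\sqrt{2\,(T,Y)} .
\end{align}

\begin{lemma}\label{summation}
For every $Y\in\cH$ and every radial Schwartz function $f$ on $\RR^{24}$,
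\begin{align}\label{poisson}
f(0)+\sum_{T\in\cR}r(T)\,f\big(\rho_Y(T)\big)
=\widehat f(0)+\sum_{T\in\cR}r(T)\,\widehat f\big(\rho_{Y^{-1}}(T)\big).
\end{align}
Both sums converge absolutely.
\end{lemma}

\begin{proof}
For a Schwartz function $\varphi$, not necessarily radial, let $\varphi^\circ(\rho)$ be its mean over the sphere of radius $\rho$. Put
\begin{align}
\mu_Y(\varphi)=\varphi(0)+\sum_{T\in\cR}r(T)\,\varphi^\circ\big(\rho_Y(T)\big).
\end{align}
By (\ref{growth}), $\mu_Y$ is a positive measure of polynomial growth. This gives absolute convergence, and it shows that
\begin{align}
\nu(\varphi)=\mu_Y(\varphi)-\mu_{Y^{-1}}(\widehat\varphi)
\end{align}
is a tempered distribution. It is invariant under ${\rm O}(24)$, because the Fourier transform commutes with this group.

The Gaussian $g_t(v)=e^{-\pi t|v|^2}$ has $\widehat{g_t}=t^{-12}g_{1/t}$, and $\mu_Y(g_t)=\Theta(Y,t)$. Since $\det Y=1$, formula (\ref{inversion}) gives
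\begin{align}
\nu(g_t)=\Theta(Y,t)-t^{-12}\,\Theta(Y^{-1},1/t)=0\qquad(t>0).
\end{align}
By Lemma~\ref{radial} we have $\nu=0$. Evaluating $\nu$ on $f$ gives (\ref{poisson}).
\end{proof}

\section{Minima of the theta function}
\label{sec:theta}

All coefficients in (\ref{poisson}) are positive. We can therefore insert the functions that were constructed in~\cite{CKMRV} for the Leech lattice.

\subsection{Auxiliary functions}

The result we need is the one from which~\cite[Theorem~1.4]{CKMRV} is derived. It is proved in section~6 of that paper, in part by rigorous computer calculations.

\begin{thm}[Cohn, Kumar, Miller, Radchenko and Viazovska]\label{aux}
For every $t>0$ there is a real radial Schwartz function $f_t$ on $\RR^{24}$ with the following properties.
\begin{itemize}
\item[\rm(i)] $f_t(\rho)\leq e^{-\pi t\rho^2}$ and $\widehat{f_t}(\rho)\geq0$ for all $\rho>0$.
\item[\rm(ii)] Both inequalities are equalities at $\rho=\sqrt{2n}$ for $n=2,3,4,\ldots$.
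\item[\rm(iii)] The first inequality is strict if $\rho>2$ and $\rho^2/2$ is not an integer.
\end{itemize}
\end{thm}

We abbreviate $h_t(\rho)=e^{-\pi t\rho^2}-f_t(\rho)$. The difference of two theta functions can now be written as a sum of non-negative terms.

\begin{lemma}\label{deficit}
For all $Y\in\cH$ and $t>0$,
\begin{align}\label{deficitformula}
\boxed{\ \Theta(Y,t)-\Theta(E,t)
=\sum_{T\in\cR}r(T)\Big[h_t\big(\rho_Y(T)\big)+\widehat{f_t}\big(\rho_{Y^{-1}}(T)\big)\Big].\ }
\end{align}
\end{lemma}

\begin{proof}
Each exponential in (\ref{theta}) equals $h_t(\rho_Y(T))+f_t(\rho_Y(T))$. Applying Lemma~\ref{summation} to the second summand, we find
\begin{align}
\Theta(Y,t)=1+\widehat{f_t}(0)-f_t(0)
+\sum_{T\in\cR}r(T)\Big[h_t\big(\rho_Y(T)\big)+\widehat{f_t}\big(\rho_{Y^{-1}}(T)\big)\Big].
\end{align}
It remains to identify the constant. The Leech lattice is self-dual, and its non-zero vectors have lengths $\sqrt{2n}$ with $n\geq2$. Property (ii) and ordinary Poisson summation therefore give
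\begin{align}
f_t(0)+\theta_\Lambda(t)-1=\sum_{v\in\Lambda}f_t(v)=\sum_{w\in\Lambda}\widehat{f_t}(w)=\widehat{f_t}(0).
\end{align}
Hence $1+\widehat{f_t}(0)-f_t(0)=\theta_\Lambda(t)$, which is $\Theta(E,t)$ by (\ref{twothetas}).
\end{proof}

\subsection{The global minimum}

We are now ready for the main theorem.

\begin{thm}\label{main}
Let $t>0$ and $Y\in\cH$. Then
\begin{align}
\Theta(Y,t)\ \geq\ \Theta(E,t),
\end{align}
with equality if and only if $Y\in\GZ E$.
\end{thm}

\begin{proof}
By Theorem~\ref{aux}(i), the functions $h_t$ and $\widehat{f_t}$ are non-negative at every radius occurring in (\ref{deficitformula}). This proves the inequality. Equality holds on $\GZ E$ because $\Theta$ is $\GZ$-invariant.

Conversely, suppose that equality holds at $Y$. Then $h_t(\rho_Y(T))=0$ for all $T\in\cR$. If $(T,Y)>2$, then $\rho_Y(T)>2$, and property (iii) shows that $(T,Y)=\rho_Y(T)^2/2$ is an integer. Lemma~\ref{integral} gives $Y\in J_\ZZ$. By Theorem~\ref{eg}, $Y$ lies in the orbit of $I$ or in that of $E$. The first case is excluded, since
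\begin{align}
\Theta(I,t)-\Theta(E,t)=720\,q\prod_{n\geq1}(1-q^n)^{24}>0 .
\end{align}
Thus $Y\in\GZ E$.
\end{proof}

As in the Euclidean setting~\cite{CK}, the exponentials control a much larger class of sums. A smooth function $p$ on $(0,\infty)$ is \emph{completely monotonic} if $(-1)^kp^{(k)}\geq0$ for all $k\geq0$. For such a function let
\begin{align}
U_p(Y)=\sum_{T\in\cR}r(T)\,p\big((T,Y)\big)\ \in[0,\infty].
\end{align}

\begin{cor}\label{universal}
If $p$ is completely monotonic, then $U_p(Y)\geq U_p(E)$ for all $Y\in\cH$. If moreover $0<U_p(E)<\infty$, equality holds only for $Y\in\GZ E$.
\end{cor}

\begin{proof}
By Bernstein's theorem, $p(u)=\int e^{-2\pi tu}\,dm(t)$ for a positive measure $m$ on $[0,\infty)$. If $m$ has an atom at $0$, then $U_p$ is identically infinite. Otherwise Tonelli's theorem gives
\begin{align}
U_p(Y)=\int_{(0,\infty)}\big(\Theta(Y,t)-1\big)\,dm(t).
\end{align}
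Both assertions now follow from Theorem~\ref{main}, since $U_p(E)>0$ implies $m\neq0$.
\end{proof}

\section{Eisenstein series}
\label{sec:eis}

The elements $T\in\cR$ with $c(T)=1$ correspond bijectively to the rational points of the Cayley plane. Thus (\ref{introeis}) is the Eisenstein series of $G$ attached to the stabilizer of such a point, which is a maximal parabolic subgroup. We first consider the version with weights $r(T)$, the analogue of the Epstein zeta function.

\subsection{The zeta function}

Every element of $\cR$ is uniquely a positive integer multiple of an element with $c(T)=1$. Since $\sum_m\sigma_3(m)m^{-s}=\zeta(s)\zeta(s-3)$, we have
\begin{align}\label{zeta}
Z(Y,s):=\sum_{T\in\cR}r(T)\,(T,Y)^{-s}=240\,\zeta(s)\,\zeta(s-3)\,\cE(Y,s).
\end{align}
For $Y\in\cH$, formula (\ref{inversion}) gives $\Theta(Y,t)\sim t^{-12}$ as $t\to0$. Hence the Mellin transform of $\Theta(Y,t)-1$ converges for ${\rm Re}\,s>12$, and by positivity so do the series in (\ref{zeta}). Splitting the Mellin integral at $t=1$ and using (\ref{inversion}) on $(0,1)$ yields
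\begin{align}\label{riemann}
(2\pi)^{-s}\Gamma(s)Z(Y,s)={}&\frac1{s-12}-\frac1s+\int_1^\infty\big(\Theta(Y,t)-1\big)\,t^{s-1}dt\nonumber\\
&+\int_1^\infty\big(\Theta(Y^{-1},t)-1\big)\,t^{11-s}dt .
\end{align}
This continues $Z$ and $\cE$ meromorphically to all $s$. The only pole of $Z$ is at $s=12$, and its residue does not depend on $Y$.

The difference $\Theta(Y,t)-\Theta(E,t)$ decays faster than any power of $t$ as $t\to\infty$, and by (\ref{inversion}) also as $t\to0$. Therefore
\begin{align}
D(Y,s)=\int_0^\infty\big(\Theta(Y,t)-\Theta(E,t)\big)\,t^{s-1}dt
\end{align}
is an entire function of $s$. The identity
\begin{align}\label{zetadiff}
Z(Y,s)-Z(E,s)=\frac{(2\pi)^s}{\Gamma(s)}\,D(Y,s)
\end{align}
holds for ${\rm Re}\,s>12$ and hence everywhere. Theorem~\ref{main} implies
\begin{align}\label{Dpositive}
D(Y,s)>0\qquad\text{for all real $s$ and all $Y\in\cH\setminus\GZ E$.}
\end{align}

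\begin{cor}
For every real $s>0$ with $s\neq12$, the function $Z(\,\cdot\,,s)$ attains its global minimum on $\cH$ exactly on the orbit $\GZ E$. The same holds for the constant term of its Laurent expansion at $s=12$.
\end{cor}

\begin{proof}
Combine (\ref{zetadiff}) and (\ref{Dpositive}) with $\Gamma(s)>0$. At $s=12$ the poles cancel in (\ref{zetadiff}), whose value there is the difference of the constant terms.
\end{proof}

\subsection{Extrema on the real axis}

Dividing (\ref{zetadiff}) by the zeta factors in (\ref{zeta}) gives
\begin{align}\label{eisdiff}
\cE(Y,s)-\cE(E,s)=\frac{(2\pi)^s}{240\,\omega(s)}\,D(Y,s),
\qquad \omega(s)=\Gamma(s)\,\zeta(s)\,\zeta(s-3).
\end{align}
It remains to find the sign of $\omega$.

\begin{thm}\label{eisenstein}
Let $s$ be real.
\begin{itemize}
\item[\rm(a)] If $s<0$ or $s>4$, then $\cE(\,\cdot\,,s)$ attains its global minimum on $\cH$ exactly on $\GZ E$. At the pole $s=12$ this refers to the constant term of the Laurent expansion.
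\item[\rm(b)] If $0<s<4$, then $\cE(\,\cdot\,,s)$ attains its global maximum on $\cH$ exactly on $\GZ E$.
\item[\rm(c)] For all $Y\in\cH$ we have $\cE(Y,0)=1$ and $\cE(Y,4)=0$.
\end{itemize}
\end{thm}

\begin{proof}
The real zeros of $\zeta(s)\zeta(s-3)$ can only come from the simple zeros of $\zeta(s)$ at $-2,-4,\ldots$ and those of $\zeta(s-3)$ at $1,-1,-3,\ldots$. The zero at $s=1$ is cancelled by the pole of $\zeta(s)$, and in $\omega$ the others cancel against the poles of $\Gamma(s)$ at the negative integers. Thus $\omega$ has no real zero, and its only real poles are simple ones at $s=0$ and $s=4$. It is positive for $s>4$, hence negative for $0<s<4$ and positive for $s<0$.

By (\ref{zeta}) and (\ref{riemann}), the only real pole of $\cE(Y,s)$ is then $s=12$, with residue independent of $Y$. Parts (a) and (b) follow from (\ref{Dpositive}) and (\ref{eisdiff}).

For (c), formula (\ref{riemann}) gives $Z(Y,0)=-1$, while $240\,\zeta(0)\zeta(-3)=-1$. At $s=4$ the function $Z(Y,s)$ is finite and $\zeta(s-3)$ has a pole.
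\end{proof}

\appendix

\section{Radial distributions}
\label{app:radial}

We include a proof of the standard fact used in section~\ref{sec:sum}. As there, $g_t(v)=e^{-\pi t|v|^2}$.

\begin{lemma}\label{radial}
Let $\nu$ be an ${\rm O}(d)$-invariant tempered distribution on $\RR^d$. If $\nu(g_t)=0$ for all $t>0$, then $\nu=0$.
\end{lemma}

\begin{proof}
The map $t\mapsto g_t$ is smooth with values in Schwartz space. Differentiating $k$ times at $t=1$ shows that $\nu(|v|^{2k}g_1)=0$ for all $k\geq0$. The ${\rm O}(d)$-average of any polynomial $P$ is a polynomial in $|v|^2$, so invariance gives $\nu(Pg_1)=0$. Thus $\nu$ vanishes on all Hermite functions, whose span is dense in Schwartz space.
\end{proof}

\section{Absence of a Euclidean model}
\label{app:nolattice}

At the two integral orbits, $\Theta$ is the theta function of a lattice: the Leech lattice at $E$, and three copies of ${\rm E}_8$ at $I$. Here we show that nothing of this kind is true at a general point.

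Call $Y\in\cH$ \emph{generic} if the map $T\mapsto(T,Y)$ is injective on $J_\ZZ$. The other points lie on countably many linear hyperplanes, none of which contains the connected analytic manifold $\cH$. Hence almost every point is generic.

A \emph{periodic configuration} $\cC\subset\RR^d$ is a disjoint union of translates $L+v_1,\ldots,L+v_N$ of a lattice $L$ of rank $d$. Its theta function is
\begin{align}
\theta_\cC(t)=\frac1N\sum_{j,k=1}^N\ \sum_{\ell\in L}e^{-\pi t|\ell+v_j-v_k|^2}.
\end{align}
The obstruction comes from Albert's theorem~\cite{Albert} that $J$ is not isomorphic to a Jordan algebra of real matrices with the product $\frac12(AB+BA)$. We use it in the following form.

\begin{lemma}\label{nodet}
There is no linear map $M$ from $J$ to the real symmetric $24\times24$ matrices such that $M(I)$ is positive definite and $\det M(X)=C(\det X)^8$ for a constant $C$ and all $X\in J$.
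\end{lemma}

\begin{proof}
Given such a map, put $A(X)=M(I)^{-1/2}M(X)M(I)^{-1/2}$. Then $A(I)$ is the identity, $C=\det M(I)$, and
\begin{align}
\det\big(\lambda-A(X)\big)=\det(\lambda I-X)^8 .
\end{align}
So the symmetric matrix $A(X)$ has the same eigenvalues as $X$. In particular $A$ is injective, and it sends idempotents to orthogonal projections.

Write $X$ as in (\ref{spectral}). The three orthogonal projections $A(P_i)$ add up to the identity, so their pairwise products vanish. Hence
\begin{align}
A(X)^2=\sum_i\lambda_i^2A(P_i)=A(X\circ X).
\end{align}
By polarization $A$ is an injective homomorphism of Jordan algebras. This contradicts Albert's theorem.
\end{proof}

\begin{thm}\label{nolattice}
If $Y\in\cH$ is generic, then there is no periodic configuration $\cC$, in any dimension, with $\theta_\cC(t)=\Theta(Y,t)$ for all $t>0$.
\end{thm}

\begin{proof}
Suppose that $\cC\subset\RR^d$ is such a configuration. The two series then have the same exponents and the same coefficients. Since $Y$ is generic, each vector $w=\ell+v_j-v_k$ determines a unique $Q(w)\in\cR\cup\{0\}$ with
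\begin{align}
\tfrac12|w|^2=\big(Q(w),Y\big).
\end{align}
Each $T\in\cR$ arises from exactly $Nr(T)$ triples $(j,k,\ell)$, and $0$ arises from $N$ triples. It follows that for \emph{every} $X\in\Omega$,
\begin{align}\label{allX}
\frac1N\sum_{j,k=1}^N\ \sum_{\ell\in L}e^{-2\pi t\,(Q(\ell+v_j-v_k),X)}=\Theta(X,t).
\end{align}

For $\ell\in L$ and $w$ as above, put $B(\ell,w)=Q(\ell+w)-Q(\ell)-Q(w)\in J_\ZZ$. Then $(B(\ell,w),Y)=\ell\cdot w$. By genericity, $B$ is additive in $\ell$, symmetric on $L\times L$, and satisfies $B(\ell,\ell)=2Q(\ell)$. Choose a basis $\ell_1,\ldots,\ell_d$ of $L$ and define a symmetric matrix, linear in $X\in J$, by
\begin{align}
M(X)_{ab}=\big(B(\ell_a,\ell_b),X\big).
\end{align}
For fixed $j$ and $k$, the function $2\,(Q(\ell+v_j-v_k),X)$ is then a quadratic polynomial in the coordinates of $\ell$, and its quadratic part has matrix $M(X)$.

Let $X\in\Omega$. The form $M(X)$ is non-negative on $L$, hence positive semidefinite. If it were degenerate, Minkowski's theorem would give infinitely many $\ell\in L$ on which it is at most $1$, and the terms with $j=k$ in (\ref{allX}) would have a divergent sum. So $M(X)$ is positive definite.

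By Poisson summation, each of the $N^2$ inner sums in (\ref{allX}) is asymptotic to $t^{-d/2}\det M(X)^{-1/2}$ as $t\to0$. By (\ref{inversion}) the right hand side is asymptotic to $t^{-12}(\det X)^{-4}$. We conclude that $d=24$ and
\begin{align}
\det M(X)=N^2(\det X)^8 .
\end{align}
This polynomial identity holds on the open set $\Omega$, hence on all of $J$. It contradicts Lemma~\ref{nodet}.
\end{proof}

\end{document}
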